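# Large deviations for mean-field Gibbs measures: one finite partition function suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider mean-field Gibbs measures with arbitrary measurable many-body potentials. We prove that the empirical measure satisfies the large deviation principle (LDP) as soon as one partition function is finite and the free energy is not identically infinite. Neither condition can be dropped. The result holds in the τ-topology on any measurable space, and it includes the critical temperature whenever the Gibbs measure exists there. On Polish spaces we also give a necessary and sufficient condition for the LDP in the Wasserstein metric.

## 1. The model and previous results

Let $(S,\mathcal S,\mu)$ be a σ-finite measure space, and let $\mathcal P(S)$ be the set of probability measures on $S$. For $x\in S^n$ and $r\le n$, put
$$L_n^{(r)}=\frac{(n-r)!}{n!}\sum_{i_1,\dots,i_r\ \mathrm{distinct}}\delta_{(x_{i_1},\dots,x_{i_r})},\qquad L_n=L_n^{(1)},\qquad U_n(\phi)=\int\phi\,dL_n^{(r)}.$$
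Fix symmetric measurable functions $W^{(k)}:S^k\to(-\infty,+\infty]$, $1\le k\le N$, and write $V=W^{(1)}$. For $n\ge N$ define
$$H_n=n\sum_{k=1}^N U_n(W^{(k)}),\qquad G_n=e^{-H_n}\mu^{\otimes n},\qquad Z_n=G_n(S^n).$$
The Gibbs measure $P_n=G_n/Z_n$ is defined when $0<Z_n<\infty$. If $0<\int e^{-V}d\mu<\infty$, we add a constant to $V$ so that $\alpha=e^{-V}\mu$ is a probability measure, and we say that *$\alpha$ exists*.

For a probability measure $\pi$ and a finite measure $G$, let $D(\pi|G)=\int\log\frac{d\pi}{dG}\,d\pi$ if $\pi\ll G$, and $+\infty$ otherwise. The negative part of $\log\frac{d\pi}{dG}$ is always $\pi$-integrable. The Donsker–Varadhan formula reads
$$D(\pi|G)=\sup_{\phi\ \text{bounded measurable}}\{\pi(\phi)-\log G(e^\phi)\}.\tag{1}$$

**The source theorem.** Liu and Wu [LW] assume that $S$ is Polish, that $\alpha$ exists, and that
$$\int e^{\lambda W^{(k),-}}d\alpha^{\otimes k}<\infty\qquad\text{for all }\lambda>0,\ 2\le k\le N.\tag{2}$$
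They set $H_W(\nu)=D(\nu|\alpha)+\sum_{k\ge2}\int W^{(k)}d\nu^{\otimes k}$, with $H_W(\nu)=\infty$ when $D(\nu|\alpha)=\infty$. Assuming $H_W\not\equiv\infty$, they prove the LDP for $L_n$ in the weak topology, with rate $H_W-\inf H_W$. They obtain it in the $p$-Wasserstein metric if, in addition, the $p$-th power of the distance to a point has all exponential moments under $\alpha$.

**Other results.** The strongest related results that I know are the following. This account is from memory, as I had no access to the literature.

- Following Léonard [L], Dupuis–Laschos–Ramanan [DLR] and García-Zelada [GZ] treat singular lower semicontinuous interactions under lower bounds on the potentials. They also treat speeds larger than $n$, which are not considered here.
- Eichelsbacher–Schmock [ES] prove the LDP for $L_n^{(r)}$ for independent samples in strong topologies. Hoeksema–Holding–Maurelli–Tse [HHMT] extend Varadhan's lemma to singular functionals. The resulting LDPs for Gibbs measures use exponential moments of all orders.
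- Attractive logarithmic singularities violate (2). They were treated for vortex systems in [CLMP, K, BG]. Berman [B] proves the LDP for semicontinuous attractive pair potentials under the uniform condition
$$\sup_x\int e^{-\beta' W^{(2)}(x,y)}\alpha(dy)<\infty\quad\text{for some }\beta'>1.\tag{3}$$
- Without interaction, Wang–Wang–Wu [WWW] show that the exponential moment condition above is necessary and sufficient for the Wasserstein LDP. See also Schied [S]. I know of no such characterization with interaction.

## 2. New results

Our basic hypothesis is

**(E)** $\quad Z_m<\infty$ for some $m\ge N$.

If (E) fails, then $P_n$ is not defined for any $n$. Under (E), define the free energy
$$\mathcal F(\nu)=\frac1m D(\nu^{\otimes m}|G_m),\qquad\nu\in\mathcal P(S).$$
On $\mathcal P(S^r)$, put $\mathcal F_r(\pi)=\mathcal F(\nu)$ if $\pi=\nu^{\otimes r}$, and $\mathcal F_r(\pi)=\infty$ if $\pi$ is not of this form. The τ-topology is the coarsest topology making $\pi\mapsto\pi(\phi)$ continuous for every bounded measurable $\phi$. All LDPs have speed $n$.

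**Theorem A.** *Assume (E).*

1. *The function $\mathcal F$ does not depend on the choice of $m$ in (E). It is bounded below, and each $\mathcal F_r$ has τ-compact sublevel sets.*
2. *For every $r\ge1$ and every $A\subset\mathcal P(S^r)$ for which the events below are measurable,*
$$-\inf_{A^\circ}\mathcal F_r\le\liminf_n\frac1n\log G_n(L_n^{(r)}\in A)\le\limsup_n\frac1n\log G_n(L_n^{(r)}\in A)\le-\inf_{\bar A}\mathcal F_r,$$
*with interior and closure taken in the τ-topology. In particular, $\frac1n\log Z_n\to-\inf\mathcal F$.*
3. *Suppose $\mathcal F\not\equiv\infty$. Then $P_n$ is defined for all $n\ge m$. Under $P_n$, $L_n$ satisfies the LDP in the τ-topology with good rate function $I=\mathcal F-\min\mathcal F$. If $S$ is Polish, the same holds in the weak topology. Moreover,*
$$I(\nu)=\lim_n\frac1nD(\nu^{\otimes n}|P_n)\qquad\text{for every }\nu\in\mathcal P(S).$$

By part 2, the two hypotheses of part 3 together say exactly that $\frac1n\log Z_n$ is bounded along some subsequence.

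Now let $(S,\rho)$ be a complete separable metric space with its Borel σ-field. Fix $p\ge1$ and $o\in S$, and put $\psi=\rho(\cdot,o)^p$. Equip $\mathcal P_p(S)=\{\nu:\nu(\psi)<\infty\}$ with the Wasserstein metric $\mathsf W_p$.

**Theorem B.** *Assume (E) and $\mathcal F\not\equiv\infty$. The following are equivalent.*

- *(i) Under $P_n$, $L_n$ satisfies the LDP on $(\mathcal P_p(S),\mathsf W_p)$ with some good rate function.*
- *(ii) $\displaystyle\lim_n\frac1n\log P_n\big(\psi(x_1)\ge n\big)=-\infty$.*
- *(iii) $\{I<\infty\}\subset\mathcal P_p(S)$, and (i) holds with the good rate function $I$.*

**What is new.** Theorem A removes conditions (2) and (3), all semicontinuity assumptions, and the integrability of $e^{-V}$. It allows cancellation between attraction and repulsion, and it requires no integrability at a lower temperature. Theorem B replaces the known sufficient conditions by an exact criterion. Section 6 recovers both theorems of [LW], and Section 7 shows that the improvement is strict.

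**Method and credit.** We compare $G_n$ directly with $G_m$, without separating energy from entropy. The tool is Finner's inequality [F]. Its use with blocks of equal size is a form of Hoeffding's averaging argument [H], and is dual to the entropy superadditivity used by Messer and Spohn [MS]. The lower bound is the change of measure used in [LW]. Passing through finitely additive measures is a standard device for the τ-topology; compare de Acosta [dA]. Theorem B rests on a decomposition of $H_n$ into blocks of unequal sizes (Lemma 3), which I have not seen elsewhere.

## 3. Preliminaries

Write $[n]=\{1,\dots,n\}$ and $x_B=(x_i)_{i\in B}$. We use two classical results.

**Finner's inequality** [F]. Let $(B_j)$ be a finite family of nonempty subsets of $[n]$, with repetitions allowed. Let $c_j>0$ satisfy $\sum_{j:\,i\in B_j}c_j=1$ for every $i\in[n]$. Then, for integrable $f_j\ge0$ on $S^{B_j}$,
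$$\int\prod_j f_j(x_{B_j})^{c_j}\,d\mu^{\otimes n}\le\prod_j\Big(\int f_j\,d\mu^{\otimes B_j}\Big)^{c_j}.$$
This follows by applying Hölder's inequality in one variable at a time.

**Law of large numbers for U-statistics** (Hoeffding; see [LW, Lemma 3.1]). If $\phi\in L^1(\nu^{\otimes r})$ and the $x_i$ are independent with law $\nu$, then $U_n(\phi)\to\nu^{\otimes r}(\phi)$ almost surely. Symmetry of $\phi$ is not needed, since symmetrizing $\phi$ does not change $U_n(\phi)$.

Counting subsets gives the consistency relation
$$H_n=\frac nm U_n(H_m)=\binom{n-1}{m-1}^{-1}\sum_{J\subset[n],\,|J|=m}H_m(x_J),\qquad N\le m\le n.\tag{4}$$

**Lemma 1.** *If $Z_m<\infty$, $n\ge m$, and $\phi$ is bounded and measurable on $S^m$, then*
$$\int e^{\frac nmU_n(\phi)}\,dG_n\le G_m(e^\phi)^{n/m}.$$
*In particular, $Z_n\le Z_m^{n/m}<\infty$.*

*Proof.* Apply Finner's inequality to the family of all ordered $m$-tuples of distinct indices. Give each tuple the function $e^{\phi-H_m}$ and the weight $\frac nm\frac{(n-m)!}{n!}$. The total weight is $n/m$. Each index belongs to a fraction $m/n$ of the tuples, so the condition on the weights holds. By (4), the integrand is $e^{\frac nmU_n(\phi)-H_n}$. ∎

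**Lemma 2.** *Let $Z_m<\infty$, $n\ge m$ and $\nu\in\mathcal P(S)$. Then $\nu^{\otimes n}\ll G_n$ if and only if $\nu^{\otimes m}\ll G_m$. In that case $\ell_n=\log\frac{d\nu^{\otimes n}}{dG_n}$ satisfies*
$$\ell_n=\frac nmU_n(\ell_m)\qquad\nu^{\otimes n}\text{-a.s.}\tag{5}$$
*In all cases, $\frac1nD(\nu^{\otimes n}|G_n)=\frac1mD(\nu^{\otimes m}|G_m)$.*

*Proof.* We have $\nu^{\otimes n}\ll G_n$ exactly when $\nu\ll\mu$ and each $W^{(k)}$ is finite $\nu^{\otimes k}$-a.s. This condition does not involve $n$. If it fails, both entropies are infinite.

If it holds, then $\ell_n=\sum_i\log\frac{d\nu}{d\mu}(x_i)+H_n$, with all terms finite $\nu^{\otimes n}$-a.s. Thus (5) follows from (4). Since $\ell_m^-\in L^1(\nu^{\otimes m})$, we may integrate (5) term by term. ∎

## 4. Proof of Theorem A

Lemma 2 shows that $\mathcal F$ does not depend on $m$. Together with (1) for $\phi=0$, it gives
$$\mathcal F(\nu)\ge-\tfrac1n\log Z_n\qquad(n\ge m).\tag{6}$$
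Fix $r$. By Lemma 1 we may enlarge $m$ so that $m\ge r$. If $Z_m=0$, then $Z_n=0$ for all $n\ge m$ and $\mathcal F\equiv\infty$, so there is nothing to prove. Assume $Z_m>0$.

**Step 1: the lower bound.** Let $\nu^{\otimes r}\in A^\circ$ with $\mathcal F(\nu)<\infty$. Then $\ell_m\in L^1(\nu^{\otimes m})$. Choose a neighbourhood $O\subset A$ of $\nu^{\otimes r}$ defined by finitely many bounded test functions. For $\varepsilon>0$, let
$$\Omega_n=\{L_n^{(r)}\in O,\ \ell_n\le n(\mathcal F(\nu)+\varepsilon)\}.$$
By (5) and the law of large numbers, $\nu^{\otimes n}(\Omega_n)\to1$. Also,
$$G_n(L_n^{(r)}\in A)\ge\int_{\Omega_n}e^{-\ell_n}d\nu^{\otimes n}\ge e^{-n(\mathcal F(\nu)+\varepsilon)}\nu^{\otimes n}(\Omega_n).$$
This proves the lower bound.

**Step 2: compactness.** Let $\mathcal X$ be the set of positive linear functionals $\pi$ on the bounded measurable functions on $S^m$ with $\pi(1)=1$. Give it the topology of pointwise convergence. It is compact by Tychonoff's theorem, and it contains $(\mathcal P(S^m),\tau)$ as a subspace.

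For bounded measurable functions $g_1,\dots,g_m$ on $S$, define the continuous function
$$\Delta_g(\pi)=\pi(g_1\otimes\dots\otimes g_m)-\prod_{j=1}^m\pi(g_j\otimes1\otimes\dots\otimes1).$$
Let $\mathcal X_0$ be the closed set on which all the $\Delta_g$ vanish. Define
$$\Phi(\pi)=\frac1m\sup_\phi\{\pi(\phi)-\log G_m(e^\phi)\}\quad\text{for }\pi\in\mathcal X_0,$$
and $\Phi=\infty$ outside $\mathcal X_0$. Then $\Phi$ is lower semicontinuous, and $\Phi(\nu^{\otimes m})=\mathcal F(\nu)$ by (1).

We claim that
$$\Phi(\pi)<\infty\ \Longrightarrow\ \pi=\nu^{\otimes m}\text{ for some }\nu\in\mathcal P(S).\tag{7}$$
Let $C_j\downarrow\emptyset$ be measurable subsets of $S^m$. Taking $\phi=t1_{C_j}$ with $t>0$ gives
$$t\,\pi(1_{C_j})\le m\Phi(\pi)+\log\big(Z_m+e^tG_m(C_j)\big).$$
Since $G_m$ is finite, $G_m(C_j)\to0$. Letting $j\to\infty$ and then $t\to\infty$ shows that $\pi(1_{C_j})\to0$. So $\pi$ is countably additive on indicators. By uniform approximation with simple functions, it is integration against a probability measure. Since $\pi\in\mathcal X_0$, this measure agrees on rectangles with the $m$-th power of its first marginal. This proves (7).

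Consequently, for real $a$, the set $\{\nu^{\otimes m}:\mathcal F(\nu)\le a\}=\{\Phi\le a\}$ is τ-compact. Its image under the continuous map taking the first $r$ coordinates' marginal is $\{\mathcal F_r\le a\}$. This completes part 1.

**Step 3: a local upper bound.** We show that for every $\pi\in\mathcal X$ and every real $a<\Phi(\pi)$, there is an open set $O_\pi\ni\pi$ such that
$$G_n(L_n^{(m)}\in O_\pi)\le e^{-na}\quad\text{for all large }n.\tag{8}$$

If $\pi\notin\mathcal X_0$, choose $g$ with $\Delta_g(\pi)\ne0$, and let $O_\pi=\{|\Delta_g|>|\Delta_g(\pi)|/2\}$. Comparing sampling with and without replacement gives
$$|\Delta_g(L_n^{(m)})|\le2\Big(1-\frac{n!}{(n-m)!\,n^m}\Big)\prod_j\|g_j\|_\infty\longrightarrow0.$$
So the event in (8) is empty for large $n$.

If $\pi\in\mathcal X_0$, choose $\phi$ such that $\pi$ belongs to
$$O_\pi=\{\pi':\pi'(\phi)>ma+\log G_m(e^\phi)\}.$$
Markov's inequality and Lemma 1 give
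$$G_n(L_n^{(m)}\in O_\pi)\le e^{-na}\,G_m(e^\phi)^{-n/m}\int e^{\frac nmU_n(\phi)}dG_n\le e^{-na}.$$

**Step 4: the upper bound.** Let $K$ be the closure in $\mathcal X$ of the set of probability measures on $S^m$ whose marginal on the first $r$ coordinates lies in $A$. If $L_n^{(r)}\in A$, then $L_n^{(m)}\in K$.

If $\pi\in K$ and $\Phi(\pi)<\infty$, then $\pi=\nu^{\otimes m}$ by (7), and $\nu^{\otimes r}\in\bar A$ by continuity of the marginal map. Hence $\inf_K\Phi\ge\inf_{\bar A}\mathcal F_r$.

Fix a real $a<\inf_{\bar A}\mathcal F_r$. Cover the compact set $K$ by finitely many sets $O_\pi$ satisfying (8). This gives $\limsup_n\frac1n\log G_n(L_n^{(r)}\in A)\le-a$, which proves the upper bound. Taking $A=\mathcal P(S^r)$ gives the limit of $\frac1n\log Z_n$.

**Step 5: normalization.** If $\mathcal F\not\equiv\infty$, then (6) and Lemma 1 give
$$e^{-n\min\mathcal F}\le Z_n\le Z_m^{n/m}\qquad(n\ge m)\tag{9}$$
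for any $m$ as in (E). Dividing the bounds of part 2 by $Z_n$ gives the LDP. On a Polish space the weak topology is Hausdorff and coarser than τ, so the LDP and goodness pass to it. Finally, Lemma 2 gives
$$\tfrac1nD(\nu^{\otimes n}|P_n)=\mathcal F(\nu)+\tfrac1n\log Z_n\longrightarrow I(\nu).\qquad∎$$

## 5. Proof of Theorem B

Condition (ii) concerns a single particle. To use it, we must control many dependent particles that are far away on different scales. The next lemma does this by giving each such particle its own smaller system.

**Lemma 3.** *Let $Z_m<\infty$, $n>m$ and $T\subset[n]$. For $i\in T$, let $A_i\subset S$ be measurable and let $t_i\ge m$ be integers with $\sum_{i\in T}t_i\le n$. Then*
$$G_n(x_i\in A_i\text{ for all }i\in T)\le\max(1,Z_m)^{n/m}\prod_{i\in T}G_{t_i}(x_1\in A_i)^{1/(m+1)}.$$

*Proof.* Put $\theta=1/(m+1)$. For $i\in T$, let $\mathcal B_i$ be the family of subsets of $[n]$ of size $t_i$ that contain $i$, and put $c_i=\theta/|\mathcal B_i|$. Below, $J$ ranges over the subsets of $[n]$ of size $m$, and terms with coefficient zero are omitted.

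Consider any $(-\infty,\infty]$-valued set function $h$ satisfying
$$h(B)=\binom{|B|-1}{m-1}^{-1}\sum_{J\subset B}h(J)\qquad(B\subset[n],\ |B|\ge m).\tag{10}$$
The fraction of sets $B\in\mathcal B_i$ that contain a given $J$ is
$$\frac{\binom{t_i-1}{m-1}}{\binom{n-1}{m-1}}\quad\text{if }i\in J,\qquad\qquad\frac{\binom{t_i-1}{m}}{\binom{n-1}{m}}=\frac{\binom{t_i-1}{m-1}}{\binom{n-1}{m-1}}\cdot\frac{t_i-m}{n-m}\quad\text{if }i\notin J.$$
Therefore $\sum_{i\in T}\sum_{B\in\mathcal B_i}c_ih(B)=\sum_Ja_Jh(J)$, where
$$a_J=\theta\binom{n-1}{m-1}^{-1}\Big(|J\cap T|+\sum_{i\in T\setminus J}\frac{t_i-m}{n-m}\Big).$$
Since $\frac{t_i-m}{n-m}\le\frac{t_i}n$, the last bracket is at most $m+1$. Thus $b_J:=\binom{n-1}{m-1}^{-1}-a_J\ge0$. Applying (10) to $B=[n]$, we obtain
$$h([n])=\sum_{i\in T}\sum_{B\in\mathcal B_i}c_i\,h(B)+\sum_Jb_J\,h(J).\tag{11}$$

We use (11) twice. First, for each $j\in[n]$, the function $h(B)=1_B(j)$ satisfies (10). So the weights $c_i,b_J$ satisfy the hypothesis of Finner's inequality. Summing over $j$ also gives $\sum_Jb_J\le n/m$.

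Second, $h(B)=H_{|B|}(x_B)$ satisfies (10), by (4). Hence
$$e^{-H_n}\prod_{i\in T}1_{A_i}(x_i)=\prod_{i\in T}\prod_{B\in\mathcal B_i}\Big(1_{A_i}(x_i)e^{-H_{t_i}(x_B)}\Big)^{c_i}\prod_J\Big(e^{-H_m(x_J)}\Big)^{b_J}.$$
By Finner's inequality and the symmetry of $H_{t_i}$, the integral of this function is at most
$$\prod_{i\in T}G_{t_i}(x_1\in A_i)^\theta\,\prod_J Z_m^{b_J}.$$
The lemma follows from $\sum_Jb_J\le n/m$. ∎

Put $\Theta_R(\nu)=\int(\psi-R)^+d\nu$. This function is weakly lower semicontinuous on $\mathcal P(S)$. We use two standard facts.

- Convergence in $\mathsf W_p$ is equivalent to weak convergence together with uniform integrability of $\psi$ [V, Theorem 6.9]. Hence $\Theta_R$ is $\mathsf W_p$-continuous, and a weakly compact set on which $\Theta_R\to0$ uniformly as $R\to\infty$ is $\mathsf W_p$-compact.
- A sequence of laws on a Polish space that satisfies the LDP with a good rate function is exponentially tight [DZ, Exercise 4.1.10].

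The implication (iii)⇒(i) is trivial.

### Proof of (i)⇒(ii)

Let $I'$ be the good rate function in (i). The sets $C_R=\{\nu\in\mathcal P_p(S):\Theta_R(\nu)\ge1/2\}$ are closed and decrease to the empty set. By compactness of the sublevel sets, $\inf_{C_R}I'\to\infty$.

If $n\ge2R$ and $\psi(x_1)\ge n$, then $L_n\in C_R$. So the upper limit of the sequence in (ii) is at most $-\inf_{C_R}I'$ for every $R$, which proves (ii).

### Proof of (ii)⇒(iii)

**Step 1: uniform integrability.** We show that for every $\varepsilon\in(0,1]$,
$$\lim_{R\to\infty}\limsup_n\frac1n\log P_n(\Theta_R(L_n)>\varepsilon)=-\infty.\tag{12}$$
Fix $\lambda>0$. By (ii) and (9), for every sufficiently large integer $R\ge m$,
$$G_t(\psi(x_1)\ge t)\le e^{-\lambda t}\qquad\text{for all integers }t\ge R.$$

Let $n>R$, and suppose $\Theta_R(L_n)>\varepsilon$. Put $s_i=\min(\lfloor\psi(x_i)\rfloor,n)$ if $\psi(x_i)\ge R$, and $s_i=0$ otherwise. Either some $s_i$ equals $n$, or $s_i\ge\psi(x_i)/2$ whenever $\psi(x_i)\ge R$. In both cases $\sum_is_i\ge\varepsilon n/2$.

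Choose $T$ minimal under inclusion with $\sum_{i\in T}s_i\ge\varepsilon n/2$. If $T$ is a singleton, this sum is at most $n$. Otherwise $T$ splits into two proper subsets, each with sum less than $\varepsilon n/2$, so the sum is again at most $n$.

Setting $t_i=s_i1_T(i)$, we have found a vector of nonnegative integers such that
$$\varepsilon n/2\le\sum_it_i\le n,\qquad t_i=0\text{ or }t_i\ge R,\qquad\psi(x_i)\ge t_i\ \text{ for all }i.$$
There are $\binom{2n}n\le4^n$ vectors of $n$ nonnegative integers with sum at most $n$. A union bound and Lemma 3, with $A_i=\{\psi\ge t_i\}$, give
$$G_n(\Theta_R(L_n)>\varepsilon)\le4^n\max(1,Z_m)^{n/m}\exp\Big(-\frac{\lambda\varepsilon n}{2(m+1)}\Big).$$
Divide by $Z_n$ and use (9). Since $\lambda$ is arbitrary, (12) follows.

**Step 2: exponential tightness in $\mathsf W_p$.** Fix $a>0$. For each $j\ge1$, choose $R_j$ such that
$$P_n(\Theta_{R_j}(L_n)>1/j)\le e^{-n(a+j)}\qquad\text{for all }n\ge m.$$
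Indeed, (12) gives this for all large $n$. The finitely many remaining $n$ are handled by increasing $R_j$, because $\psi$ is finite.

By Theorem A and the second standard fact, there is a weakly compact set $K'$ with $\limsup_n\frac1n\log P_n(L_n\notin K')\le-a$. The set
$$K=K'\cap\bigcap_{j\ge1}\{\Theta_{R_j}\le1/j\}$$
is contained in $\mathcal P_p(S)$, is compact in both topologies, and satisfies
$$\limsup_n\tfrac1n\log P_n(L_n\notin K)\le-a.\tag{13}$$

**Step 3: the LDP.** The lower bound for the weakly open set $K^c$, together with (13), gives $\{I<a\}\subset K$. Since $a$ is arbitrary, $\{I<\infty\}\subset\mathcal P_p(S)$, and the sublevel sets of $I$ are $\mathsf W_p$-compact.

If $C$ is $\mathsf W_p$-closed, then $C\cap K$ is weakly compact. Therefore
$$\limsup_n\tfrac1n\log P_n(L_n\in C)\le-\min(\inf_CI,a).$$
Letting $a\to\infty$ gives the upper bound.

Let $O$ be $\mathsf W_p$-open, let $\nu\in O$ with $I(\nu)<\infty$, and take $a>I(\nu)$. The set $O'=\mathcal P(S)\setminus(K\setminus O)$ is weakly open and contains $\nu$. Moreover,
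$$P_n(L_n\in O')\le P_n(L_n\in O)+P_n(L_n\notin K).$$
The lower bound for $O'$ and (13) give $\liminf_n\frac1n\log P_n(L_n\in O)\ge-I(\nu)$. ∎

## 6. The rate function and the earlier hypotheses

In this section, assume that $N\ge2$ and that $\alpha$ exists. Put
$$E_n=\sum_{k=2}^NU_n(W^{(k)}),\qquad Z_n(\beta)=\int e^{-\beta nE_n}d\alpha^{\otimes n}\quad(\beta>0),$$
so that $Z_n=Z_n(1)$. Call the model *subcritical* if $Z_m(\beta)<\infty$ for some $m\ge N$ and some $\beta>1$. By Jensen's inequality, this implies (E).

**Proposition C.**

- *(a) If $Z_m<\infty$ and $D(\nu|\alpha)<\infty$, then $E_m^-\in L^1(\nu^{\otimes m})$ and $\mathcal F(\nu)=D(\nu|\alpha)+\int E_m\,d\nu^{\otimes m}$.*
- *(b) In a subcritical model, $\mathcal F(\nu)<\infty$ implies $D(\nu|\alpha)<\infty$.*
- *(c) Suppose that, for some numbers $\lambda_k>0$,*
$$\int e^{\lambda_kW^{(k),-}}d\alpha^{\otimes k}<\infty\quad(2\le k\le N),\qquad s:=\sum_{k=2}^N\frac k{\lambda_k}\le1.$$
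*Then $Z_n<\infty$ for all $n\ge N$. If $s<1$, the model is subcritical and $\mathcal F=H_W$.*
- *(d) For $N=2$, condition (3) implies subcriticality.*
- *(e) In the setting of Theorem B, if the model is subcritical and $\alpha(e^{\lambda\psi})<\infty$ for all $\lambda>0$, then (ii) holds.*

*Proof.* (a) The function $e^{mE_m^-}\le1+e^{-mE_m}$ is $\alpha^{\otimes m}$-integrable. Applying (1) to truncations of $mE_m^-$ gives $E_m^-\in L^1(\nu^{\otimes m})$. If $\nu^{\otimes m}(E_m=\infty)>0$, both sides of the formula are infinite. Otherwise, integrate the identity $\ell_m=u+mE_m$, where $u=\sum_{i\le m}\log\frac{d\nu}{d\alpha}(x_i)$.

(b) If $\mathcal F(\nu)<\infty$, then $\nu\ll\alpha$ and $\ell_m=u+mE_m\in L^1(\nu^{\otimes m})$. The function $\ell'=u+\beta mE_m$ is the log-density of $\nu^{\otimes m}$ with respect to the finite measure $e^{-\beta mE_m}\alpha^{\otimes m}$, so its negative part is integrable. Since $(\beta-1)u=\beta\ell_m-\ell'$, the function $u^+$ is integrable. Thus $mD(\nu|\alpha)=D(\nu^{\otimes m}|\alpha^{\otimes m})<\infty$.

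(c) Put $\theta_k=k/(s\lambda_k)$, so that $\sum_k\theta_k=1$. Hölder's inequality, followed by Finner's inequality as in Lemma 1, gives
$$Z_n(1/s)\le\prod_k\Big(\int e^{\frac nkU_n(\lambda_kW^{(k),-})}d\alpha^{\otimes n}\Big)^{\theta_k}\le\prod_k\Big(\int e^{\lambda_kW^{(k),-}}d\alpha^{\otimes k}\Big)^{n\theta_k/k}<\infty.$$
This gives $Z_n<\infty$, and subcriticality if $s<1$. When $D(\nu|\alpha)<\infty$, each $W^{(k),-}$ is $\nu^{\otimes k}$-integrable by (1). So for $s<1$, parts (a) and (b) give $\mathcal F=H_W$.

(d) Let $M$ be the supremum in (3). Choose $n$ so large that $\beta=\beta'(n-1)/n>1$. By convexity of the exponential,
$$e^{-\beta nE_n}\le\frac1n\sum_i\exp\Big(-\beta'\sum_{j\ne i}W^{(2)}(x_i,x_j)\Big).$$
Hence $Z_n(\beta)\le M^{n-1}$.

(e) Hölder's inequality and Lemma 1, applied at inverse temperature $\beta$, give
$$G_n(\psi(x_1)\ge n)\le\alpha(\psi\ge n)^{1-1/\beta}\,Z_m(\beta)^{n/(m\beta)}.$$
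By Markov's inequality, $\frac1n\log\alpha(\psi\ge n)\to-\infty$. Conclude with (9). ∎

Under (2), the $\lambda_k$ may be taken arbitrarily large. So (c) and (e) recover both theorems of [LW]. For pair interactions, (c) shows that **the single exponent $\lambda=2$ can replace "all $\lambda$" in (2)**, with $\mathcal F$ as the free energy.

## 7. Examples

**Example 1: a singular three-body attraction.** Let $\alpha$ be uniform on the unit disc, let $W^{(2)}=0$, and let
$$W^{(3)}(x,y,z)=b\log\operatorname{area}(x,y,z),\qquad0<b<1/3,$$
with value $0$ on degenerate triangles. The area equals $\frac12|x-y|$ times the distance from $z$ to the line through $x$ and $y$. Hence $e^{\lambda W^{(3),-}}$ is integrable exactly when $\lambda b<1$, and (2) fails.

Proposition C(c) applies with $3<\lambda_3<1/b$ and $\lambda_2$ large, and $H_W(\alpha)<\infty$. So the LDP holds with rate $H_W-\min H_W$.

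**Example 2: a critical model.** Take $S=\mathbb R$ with Lebesgue measure and $0<c\le1/2$. Let $w$ be any bounded symmetric measurable function, and put
$$V(x)=\tfrac12x^2+c\log(1+|x|)+\text{const},\qquad W^{(2)}(x,x')=-\tfrac12xx'+w(x,x').$$
Write $\bar x=\frac1n\sum_ix_i$ and $y_i=x_i-\bar x$. Then, uniformly in $x$,
$$H_n=\frac n{2(n-1)}|y|^2+c\sum_i\log(1+|x_i|)+O(n).$$
Below, $C$ denotes constants independent of $n$. Using $1+|\bar x|\le(1+|x_i|)(1+|y_i|)$, we get
$$e^{-H_n}\le C^n(1+|\bar x|)^{-cn}e^{-|y|^2/4}.\tag{14}$$
On the tube $|y|\le1$ we also have $e^{-H_n}\ge C^{-n}(1+|\bar x|)^{-cn}$. Since $dx=\sqrt n\,d\bar x\,dy$, it follows that $Z_n<\infty$ exactly when $cn>1$. The uniform law on $[0,1]$ has finite free energy, so Theorem A applies.

On the same tube, $-nE_n=\frac n2\bar x^2+O(n)$. Thus $Z_n(\beta)=\infty$ for all $n$ and all $\beta>1$, and both (2) and (3) fail by Proposition C. Moreover $Z_2=\infty$, so no other splitting of $H_n$ into one- and two-body potentials satisfies the hypotheses of [LW].

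In this model, **the $\mathsf W_p$-LDP with a good rate function holds if and only if $p<2$**. Indeed, for $cn\ge2$ and $v>0$, (14) gives
$$G_n(|x_1|\ge2v)\le C^n\big((1+v)^{1-cn}+e^{-v^2/8}\big).$$
Taking $2v=n^{1/p}$ and using (9) proves (ii) for $p<2$. For $p\ge2$, the box $[\sqrt n,\sqrt n+1]\times[0,1]^{n-1}$ has volume one, and on it $|x_1|^p\ge n$ and $H_n\le Cn$. So (ii) fails.

**Example 3: the constant in Proposition C(c) is sharp, and $\mathcal F$ is needed.** Let $S=[1,\infty)$, $\alpha(dx)\propto x^{-2}e^{-x}dx$, and $W^{(k)}=-(x_1+\dots+x_k)/\lambda_k$ for $2\le k\le N$. The exponential moments in (c) are finite, and $nE_n=-s\sum_ix_i$.

If $s>1$, then $Z_n=\infty$ for every $n$. If $s=1$, then $P_n=\nu_*^{\otimes n}$ with $\nu_*(dx)=x^{-2}dx$. Here $I(\nu_*)=0$, although $D(\nu_*|\alpha)=\infty$ and hence $H_W(\nu_*)=\infty$. So at criticality $H_W$ can give the wrong rate function.

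**Example 4: the condition $\mathcal F\not\equiv\infty$ cannot be dropped.** Let $\alpha$ have full support on $S=\mathbb N$. Put $W^{(2)}(x,y)=\infty$ if $x=y$, and $0$ otherwise. Then $0<Z_n\le1$ and $\mathcal F\equiv\infty$.

Under $P_n$, every atom of $L_n$ has mass $1/n$. So every $\nu\in\mathcal P(\mathbb N)$ has a neighbourhood of probability zero for all large $n$. The lower bound would force any rate function to be identically infinite, which contradicts the upper bound for the whole space. Hence no LDP holds.
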